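\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{\operatorname{div}}
\def\OO{\mathcal O}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bb{{\boldsymbol b}}
\def\bz{{\boldsymbol z}}
\def\bn{{\boldsymbol n}}
\def\bA{{\boldsymbol A}}
\def\Hs{{\boldsymbol H_\sigma}}
\def\Vs{{\boldsymbol V_\sigma}}
\def\Vd{{\boldsymbol V_\sigma^*}}
\def\cL{\mathscr L}
\def\eps{\varepsilon}

\begin{document}
\title[Stochastic Allen--Cahn--Navier--Stokes with non-degenerate noise]{Well-posedness of the stochastic Allen--Cahn--Navier--Stokes system\\ with singular potential and non-degenerate noise}
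\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R60, 60H15, 76T06}
\keywords{Allen--Cahn--Navier--Stokes system; singular potential; reflection; pathwise uniqueness; weak--strong uniqueness; strict separation.}

\begin{abstract}
We consider the stochastic Allen--Cahn--Navier--Stokes system with a singular potential in a bounded domain of dimension two or three. The known results require the phase noise to vanish at the pure phases, at a rate tied to the potential. We remove this requirement by allowing a reflection measure in the phase equation. The viscosity may depend on the phase, and the fluid noise may depend on the velocity gradient. We construct martingale solutions. In two dimensions we prove pathwise uniqueness, under the monotonicity condition that is standard for the Navier--Stokes equations alone, and we obtain strong solutions. In three dimensions we prove weak--strong uniqueness. If the noise does vanish at the pure phases and the potential is of logarithmic type, no reflection occurs and every solution is strictly separated from the pure phases at positive times.
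\end{abstract}
\maketitle

\section{Introduction}
A diffuse interface model describes two incompressible fluids through a velocity $\bu$ and an order parameter $\varphi$, whose extreme values $\pm1$ are the pure phases. The free energy has density $\frac12|\nabla\varphi|^2+F(\varphi)$, and the physically relevant potentials $F$ are finite only on $[-1,1]$. The main examples are the Flory--Huggins potential
\begin{equation}\label{log}
F(r)=\frac\alpha2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big]-\frac{\alpha_0}2r^2,\qquad 0<\alpha<\alpha_0,
\end{equation}
and the double obstacle potential, which corresponds to $\alpha=0$. Allen--Cahn dynamics with thermal fluctuations leads to the system
\begin{align}
\d\bu+\big[(\bu\cdot\nabla)\bu-\div(2\nu(\varphi)D\bu)+\nabla\pi+\div(\nabla\varphi\otimes\nabla\varphi)\big]\d t&=G(\bu,\varphi)\,\d W,\qquad \div\bu=0,\label{s1}\\
\d\varphi+\big[\bu\cdot\nabla\varphi-\Delta\varphi+F'(\varphi)\big]\d t&=g(x,\varphi,\bu)\,\d W\label{s2}
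\end{align}
in $(0,T)\times\OO$, with $\bu=0$ and $\partial_\bn\varphi=0$ on $\partial\OO$. Here $\OO\subset\mathbb R^d$, $d=2,3$, is a smooth bounded domain and $D\bu$ is the symmetric gradient. Up to a gradient, the capillary force equals $\mu\nabla\varphi$, where $\mu=-\Delta\varphi+F'(\varphi)$ is the chemical potential.

For the deterministic theory we refer to \cite{GGW,HM}. For smooth potentials, Feireisl and Petcu \cite{FP} obtained dissipative martingale solutions and weak--strong uniqueness. The closest work to ours is that of Di Primio, Grasselli and Scarpa \cite{DGS}, who treated singular potentials. They constructed martingale solutions for $d=2,3$ and proved pathwise uniqueness for $d=2$ \cite[Theorems 2.7 and 2.9]{DGS}. Both results assume $g=g(\varphi)$ with
\begin{equation}\label{comp}
g(\pm1)=0,\qquad F''|g|^2\in L^\infty(-1,1),
\end{equation}
which excludes additive noise. Their uniqueness theorem also needs a constant viscosity and a coefficient $G$ that is Lipschitz in the dual norm of $\Vd$. It does not cover coefficients that are only Lipschitz in $L^2$, such as general Nemytskii operators. Analytically strong solutions and strict separation are listed in \cite{DGS} as open, and weak--strong uniqueness is not obtained there. The later paper \cite{DSZ} adds stability estimates and invariant measures, again for constant viscosity and degenerate noise. For the uncoupled equation, separation is proved in \cite{BOS,OS}. For the Laplacian, \cite{OS} assumes a separated $H^2$ datum and a noise vanishing to high order at $\pm1$.

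Here we drop \eqref{comp} altogether. The term $F'(\varphi)$ then becomes a measure, as for reflected SPDEs \cite{NP,DMZ}. In this generality, with variable viscosity and without moment assumptions on the data, we prove existence for $d=2,3$, pathwise uniqueness and regularity for $d=2$, and weak--strong uniqueness for $d=3$. When $g$ vanishes at $\pm1$ we recover the solutions of \cite{DGS} without the second condition in \eqref{comp}, and we prove that they are strictly separated.

Existence is possible because the capillary force is already balanced by the gradient part of the energy. It\^o's formula is therefore never applied to $F$. The main difficulty is uniqueness. To estimate a difference of velocities in $L^2$, one normally estimates the difference $\varphi_1-\varphi_2$ in $H^1$, and this requires control of $F''$. We estimate instead
\[
\|\varphi_1-\varphi_2\|_{L^\infty}\qquad\text{and}\qquad\iint|\nabla\varphi_1|^2\,|\nabla(\varphi_1-\varphi_2)|^2 .
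\]
Both quantities can be bounded using only the monotonicity of the singular term, and together they control the viscous and capillary stresses. The supremum bounds combine Nash's estimate \cite{Nash}, which is insensitive to solenoidal drifts, with the stochastic Moser iteration of Dareiotis and Gerencs\'er \cite{DG} (see also \cite{DMS}).

We do not prove unconditional uniqueness for $d=3$, which would contain the corresponding problem for the Navier--Stokes equations. Nor do we treat the mass-conserving model.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} studies the phase equation with a prescribed velocity. Existence is proved in Section~\ref{sec4}, uniqueness in Section~\ref{sec5}, and regularity and separation in Section~\ref{sec6}.

\section{Preliminaries and main results}\label{sec2}
\subsection{Functional setting and notation}
We write $Q_t=(0,t)\times\OO$, $Q=Q_T$ and $\overline Q_t=[0,t]\times\overline\OO$. As in \cite{DGS}, we set
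\[
H=L^2(\OO),\qquad V_1=H^1(\OO),\qquad V_2=\{w\in H^2(\OO):\partial_\bn w=0\},
\]
and $\mathcal B$ is the closed unit ball of $L^\infty(\OO)$. The spaces $\Hs$ and $\Vs$ are the closures of the solenoidal test fields in $L^2$ and $H^1$. The Stokes operator is $\bA$, and $P_n$ is the orthogonal projection onto the span $Z_n$ of its first $n$ eigenfunctions. We put $\Sigma(\varphi)=\nabla\varphi\otimes\nabla\varphi$.

A stochastic basis is a filtered probability space satisfying the usual conditions, with a cylindrical Wiener process $W$ on $U=\ell^2$. Independent noises in the two equations are obtained by letting $G$ and $g$ act on disjoint coordinates. We denote by $\|\cdot\|_q$ the $L^q(\OO)$ norm, by $\|\cdot\|$ the $L^2(\OO)$ norm, and by $\|\cdot\|_*$ the norm of $\Vd$. The last two symbols also denote the corresponding Hilbert--Schmidt norms. The letter $M$ stands for a continuous local martingale starting at $0$, which may change from line to line.

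We use the identity $2\|D\bv\|^2=\|\nabla\bv\|^2$ on $\Vs$ and the standard inequalities
\begin{gather}
\|\nabla w\|_4^2\le C\|w\|_\infty\|\nabla^2w\|\qquad(w\in V_2),\label{GN}\\
\|w\|_4^2\le C\|w\|^{2-\frac d2}\|w\|_{V_1}^{\frac d2},\qquad \|w\|^2_{L^2(\partial\OO)}\le C\|w\|\,\|w\|_{V_1}\qquad(w\in V_1).\label{Lad}
\end{gather}

\subsection{Structural assumptions}
Assumptions (A1)--(A3) are always in force.
\begin{itemize}
\item[(A1)] $F(r)=F(0)+\Phi(r)+\int_0^rf$, where $\Phi:[-1,1]\to[0,\infty)$ is convex and continuous with $\Phi(0)=0$. The functions $f$ and $\nu$ are Lipschitz on $[-1,1]$, and $\nu\ge\nu_*>0$.
\item[(A2)] $g:\overline\OO\times[-1,1]\times\Hs\to U$ is bounded and Lipschitz.
\item[(A3)] $G:\Vs\times\mathcal B\to\cL^2(U,\Hs)$ satisfies, for some $L>0$ and $0\le\kappa<2\nu_*$,
\[
\|G(\bv,\psi)\|^2\le\kappa\|\nabla\bv\|^2+L(1+\|\bv\|^2),\qquad
\|G(\bv,\psi)-G(\bv',\psi')\|_*\le L\big(\|\bv-\bv'\|+\|\psi-\psi'\|\big).
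\]
\end{itemize}
For uniqueness we need one of the following two conditions.
\begin{itemize}
\item[(A4)] $\|G(\bv,\psi)-G(\bv',\psi')\|^2\le\kappa\|\nabla(\bv-\bv')\|^2+L\big(\|\bv-\bv'\|^2+\|\psi-\psi'\|^2\big)$.
\item[(A4$'$)] $\nu$ is constant and $\|G(\bv,\psi)-G(\bv',\psi')\|_*\le L\big(\|\bv-\bv'\|_*+\|\psi-\psi'\|\big)$.
\end{itemize}

\begin{remark}
The hypotheses of \cite{DGS} imply (A1)--(A3). Their case $Y=\Vd$ implies (A4$'$). Their case $Y=\Hs$, for which uniqueness is not proved there, implies (A4) with $\kappa=0$. The bound $\kappa<2\nu_*$ is the usual stochastic parabolicity condition. Both (A3) and (A4) hold for the transport noise given by the Leray projections of $(\boldsymbol\sigma_k\cdot\nabla)\bv$, provided $\div\boldsymbol\sigma_k=0$ and $\sum_k\boldsymbol\sigma_k\otimes\boldsymbol\sigma_k\le\kappa I$.
\end{remark}

\subsection{Main results}
An \emph{initial datum} is an $\mathscr F_0$-measurable pair $(\bu_0,\varphi_0)$ with values in $\Hs\times(V_1\cap\mathcal B)$. No moments are required.

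\begin{defin}\label{def}
A \emph{solution} on a given stochastic basis is a triple $(\bu,\varphi,\eta)$ with the following properties. The processes $\bu,\varphi$ are adapted, $|\varphi|\le1$, and almost surely
\[
\bu\in C_{\rm w}([0,T];\Hs)\cap L^2(0,T;\Vs),\qquad\varphi\in C([0,T];H)\cap L^\infty(0,T;V_1)\cap L^2(0,T;V_2).
\]
The third component $\eta$ is a random finite signed measure on $\overline Q$. Write $G=G(\bu,\varphi)$ and $g=g(\cdot,\varphi,\bu)$. Almost surely, for all $t\in[0,T]$, $\bv\in\Vs$, $w\in V_2$ and $\psi\in C(\overline Q;[-1,1])$,
\begin{gather}
(\bu(t),\bv)+\int_{Q_t}\big[2\nu(\varphi)D\bu-\bu\otimes\bu-\Sigma(\varphi)\big]:\nabla\bv=(\bu_0,\bv)+\Big(\int_0^tG\,\d W,\bv\Big),\label{w1}\\
(\varphi(t),w)+\int_{Q_t}\big[\bu\cdot\nabla\varphi-\Delta\varphi+f(\varphi)\big]w+\int_{\overline Q_t}w\,\d\eta=(\varphi_0,w)+\Big(\int_0^tg\,\d W,w\Big),\label{w2}\\
\begin{split}
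\frac12\|\varphi(t)\|^2+\int_{Q_t}\big[|\nabla\varphi|^2+f(\varphi)\varphi+\Phi(\varphi)-\Phi(\psi)\big]&+\int_{\overline Q_t}\psi\,\d\eta\\
&\le\frac12\|\varphi_0\|^2+\frac12\int_{Q_t}|g|^2+\int_0^t(\varphi,g\,\d W).
\end{split}\label{w3}
\end{gather}
A \emph{martingale solution} is a solution on some stochastic basis whose initial datum has the prescribed law. A solution is \emph{dissipative} if almost surely, for all $t$,
\begin{equation}\label{kin}
\|\bu(t)\|^2+4\int_{Q_t}\nu(\varphi)|D\bu|^2\le\|\bu_0\|^2+2\int_{Q_t}\Sigma(\varphi):\nabla\bu+\int_0^t\|G\|^2+2\int_0^t(\bu,G\,\d W).
\end{equation}
\end{defin}

Inequality \eqref{w3} expresses the inclusion $\eta\in\partial\Phi(\varphi)$ through the energy balance, a device familiar from evolution variational inequalities (compare \cite{BR}). If $\eta$ has a density $\xi\in L^2(Q)$, It\^o's formula shows that \eqref{w3} is equivalent to $\xi\in\partial\Phi(\varphi)$ a.e. In particular, the solutions of \cite{DGS} are solutions in our sense.

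By \eqref{w2}, $\eta$ is determined by $(\bu,\varphi)$, and $t\mapsto|\eta|(\overline Q_t)$ is continuous and adapted. By \eqref{GN}, $\Sigma(\varphi)\in L^2(Q)$. Hence, on any interval $[0,\zeta]$ where $\bu\in L^{4/(4-d)}(0,\zeta;\Vs)$, the drift in \eqref{w1} lies in $L^2(0,\zeta;\Vd)$. On such an interval $\bu$ is continuous in $\Hs$ and \eqref{kin} is an equality \cite[Theorem 4.2.5]{LR}. For $d=2$ this covers all of $[0,T]$.

\begin{thm}[Existence]\label{T1}
Let $d=2,3$. For every initial datum there is a martingale solution with the following properties.
\begin{itemize}
\item[(i)] If $p=2$, or if $p>2$ and $\kappa=0$, then
\[
\E\Big[\sup_{[0,T]}\big(\|\bu\|^2+\|\nabla\varphi\|^2\big)+\int_0^T\big(\|\nabla\bu\|^2+\|\nabla^2\varphi\|^2\big)\Big]^{\frac p2}\le C_p\big(1+\E\|\bu_0\|^p+\E\|\nabla\varphi_0\|^p\big).
\]
\item[(ii)] If {\rm(A4)} holds with $\kappa=0$, the solution is dissipative.
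\end{itemize}
\end{thm}

\begin{thm}[Well-posedness in two dimensions]\label{T2}
Let $d=2$ and assume {\rm(A4)} or {\rm(A4$'$)}. On every stochastic basis, and for every initial datum, there is exactly one solution.
\end{thm}

\begin{thm}[Weak--strong uniqueness]\label{T3}
Let $d=3$, assume {\rm(A4)}, and let $\varphi_0\in W^{1,q}(\OO)$ a.s.\ for some $q>6$. Consider two solutions on the same stochastic basis with the same initial datum. Suppose that the second is dissipative, and that the first satisfies $\bu_1\in L^4(0,\zeta;\Vs)$ a.s.\ for a stopping time $\zeta\le T$. Then they coincide on $[0,\zeta]$.
\end{thm}

\begin{thm}[Regularity]\label{T4}
Assume that $\|G(\bv,\psi)\|_{\cL^2(U,\Vs)}\le L(1+\|\nabla\bv\|+\|\nabla\psi\|)$ for $\bv\in\Vs$ and $\psi\in V_1\cap\mathcal B$.
\begin{itemize}
\item[(i)] If $d=2$, every solution satisfies almost surely, for all $t_0>0$,
\[
\bu\in C([t_0,T];\Vs)\cap L^2(t_0,T;H^2),\quad\varphi\in L^\infty(t_0,T;W^{1,4}),\quad|\nabla\varphi|\,|\nabla^2\varphi|\in L^2(t_0,T;H).
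\]
If $(\bu_0,\varphi_0)\in\Vs\times W^{1,4}$ a.s., one can take $t_0=0$.
\item[(ii)] If $d=3$ and $(\bu_0,\varphi_0)\in\Vs\times W^{1,4}$ a.s., the solution constructed in Theorem~\ref{T1} satisfies $\bu\in L^4(0,\zeta;\Vs)$ for an almost surely positive stopping time $\zeta$.
\end{itemize}
\end{thm}

\begin{thm}[Degenerate noise]\label{T5}
Let $d=2,3$. Assume that $\Phi\in C^1(-1,1)$, that $\Phi'(r)\to\pm\infty$ as $r\to\pm1$, and that $g(\cdot,\pm1,\cdot)=0$. Then every solution satisfies $\eta=\Phi'(\varphi)\,\d x\,\d t$, and there is a random variable $\Lambda$ such that
\[
\|\varphi(t)\|_\infty\le1-\frac t\Lambda\quad\text{for all }t\in[0,T],\qquad\E\Lambda^p+\E\|F'(\varphi)\|_{L^2(Q)}^p\le C_p\quad\text{for all }p\ge1 .
\]
The constants $C_p$ do not depend on the initial datum, on $\nu$ or on $G$.
\end{thm}

\begin{remark}
In the setting of Theorem~\ref{T5} we have $\mu\in L^2(Q)$, so we recover the solutions of \cite{DGS} with no condition on $F''$. The pressure can be reconstructed from \eqref{w1} as in \cite{DGS}, and we do not repeat this.

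For non-degenerate noise the measure cannot be avoided. Take \eqref{log}, $G=0$, a constant $g\neq0$ and $(\bu_0,\varphi_0)=(0,0)$. A solution is given by $\bu=0$ and the one-dimensional diffusion with drift $-F'$ reflected at $\pm1$. Since $F$ is bounded, the endpoints are regular boundary points, and the reflection term is nontrivial with positive probability.
\end{remark}

\section{The phase equation with prescribed velocity}\label{sec3}
\subsection{Auxiliary tools}
The first tool is a known stochastic Gronwall lemma (see \cite{Sch}). We need its constant.

\begin{lem}\label{Lgr}
Let $X,Z,A$ be nonnegative continuous adapted processes, with $Z,A$ nondecreasing and $A_0=0$. If $X\le Z+\int_0^\cdot X\,\d A+M$, then
\[
\E\sup_{[0,T]}\big(e^{-A}X\big)^r\le\frac{r^{-r}}{1-r}\,\E Z_T^r\qquad(0<r<1).
\]
Along a family of such inequalities, $\sup X$ is bounded in probability if $A_T$ and $Z_T$ are. It tends to $0$ in probability if in addition $Z_T$ does.
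\end{lem}
\begin{proof}
The right-hand side $\bar X$ of the hypothesis satisfies $\d(e^{-A}\bar X)\le\d Z+e^{-A}\d M$. So $e^{-A}X$ is bounded by $Z$ plus a local martingale, and the estimate is Lenglart's inequality in the form of \cite[Exercise IV.4.30]{RY}. Next discard the event $\{Z_0\geq c\}$, stop when $Z$ reaches $c$, and take $r=\frac12$. This gives
\[
\P(\sup X>a)\le\P(A_T>b)+\P(Z_T\ge c)+3(ce^b/a)^{1/2}.\qedhere
\]
\end{proof}

Call an adapted, possibly vector-valued, process $y$ \emph{regular} if its paths lie in $C([0,T];V_1)\cap L^2(0,T;V_2)$ and $\d y=\mathsf a\,\d t+\mathsf s\,\d W$, with $\mathsf a\in L^2(Q)$ and $\mathsf s\in L^2(0,T;H^1(\OO;U))$ a.s. Let $\Psi(y,p)$ be of class $C^2$ with bounded second derivatives, and radial in each gradient variable $p_i$. Then It\^o's formula holds for $\int_\OO\Psi(y,\nabla y)$, with first-order drift term $\int_\OO(\Psi_y-\div\Psi_p)\cdot\mathsf a$. To see this, project $y$ onto finitely many Neumann eigenfunctions and apply the finite-dimensional formula. Integration by parts gives no boundary term, because $\Psi_{p_i}$ is parallel to $\nabla y_i$. The projections of $y,\mathsf a,\mathsf s$ converge in the spaces above, so every term passes to the limit.

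An \emph{admissible drift} is a continuous adapted process with values in some $Z_n$. The next lemma adapts the iteration of \cite{DG}.

\begin{lem}\label{Lmo}
Let $\bb$ be an admissible drift, and let $y$ be a scalar regular process with
\[
\d y=(\Delta y-\bb\cdot\nabla y+\mathsf a)\,\d t+\mathsf s\,\d W,\qquad y(0)\le0 .
\]
Let $\tau\le T$ be a stopping time, $K\ge1$ a constant, and $Y\ge0$ a continuous nondecreasing adapted process. Assume that
\[
\mathsf a\le K(y+Y)\quad\text{and}\quad|\mathsf s|^2\le K(y+Y)^2\qquad\text{a.e.\ on }\{y>0\}\cap Q_\tau .
\]
Then, for $p\ge1$ and $q\ge\max\{2p,4\}$, with constants independent of $\bb$ and $\tau$,
\begin{align}
\E\|y^+\|^p_{L^\infty(Q_\tau)}&\le C_{p,q}\,K^{\frac{5p}{2q}}\,\E\big(\|y^+\|_{L^q(Q_\tau)}+Y_\tau\big)^p,\label{mo1}\\
\E\|y^+\|^p_{L^\infty(Q_\tau)}&\le C_{p,K}\,\E Y_\tau^p .\label{mo2}
\end{align}
\end{lem}
\begin{proof}
Let $\Psi_k\in C^2(\mathbb R)$ equal $(r^+)^q$ for $r\le k$ and be quadratic for $r\ge k$. For $r\ge0$ we have $r\Psi_k'\le q\Psi_k$ and $r\Psi_k''\le(q-1)\Psi_k'$. Treating $r\le Y$ and $r>Y$ separately, we find
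\[
(r+Y)\Psi_k'(r)+(r+Y)^2\Psi_k''(r)\le Cq^2\big(\Psi_k(r)+Y^q\big).
\]
The convective term integrates to zero. So It\^o's formula gives, for $t\le\tau$,
\begin{equation}\label{mo3}
Y_t^q+\int_\OO\Psi_k(y(t))+\int_{Q_t}\Psi_k''(y)|\nabla y|^2\le Y_t^q+CKq^2\int_{Q_t}\big(\Psi_k(y)+Y^q\big)+M_t .
\end{equation}
Apply Lemma~\ref{Lgr} with $A=0$ and $r=p/q$. Its constant is then at most $(4q)^{p/q}$. Let $k\to\infty$ by monotone convergence, and apply to $w=(y^+)^{q/2}$ the embedding
\[
\|w\|^2_{L^{10/3}(Q_\tau)}\le C\Big(\sup_{[0,\tau]}\|w\|^2+\int_0^\tau\|\nabla w\|^2\Big).
\]
With $N_q=\max\{\|y^+\|_{L^q(Q_\tau)},Y_\tau\}$ we obtain $\E N_{5q/3}^p\le(CKq^3)^{p/q}\,\E N_q^p$. Iterating along $q_j=(5/3)^jq$ gives \eqref{mo1}, since $\sum_j1/q_j=5/(2q)$.

Applying Lemma~\ref{Lgr} to \eqref{mo3} with $A_t=CKq^2t$ instead gives $\E N_q^p\le C_{p,q,K}\E Y_\tau^p$. Together with \eqref{mo1}, this proves \eqref{mo2}.
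\end{proof}

\subsection{Regularization of the singular potential}
Extend $\Phi$ by $+\infty$ outside $[-1,1]$. Extend $f,\nu,g,G$ by truncating the phase variable to $[-1,1]$. Set
\[
J_n=(I+\tfrac1n\partial\Phi)^{-1},\qquad\gamma_n=n(I-J_n).
\]
Then $|J_n|\le1$, $\gamma_n(0)=0$, and $\gamma_n$ is Lipschitz and nondecreasing with $\gamma_n(r)\in\partial\Phi(J_nr)$. In particular
\begin{equation}\label{sub}
\gamma_n(r)(r-s)\ge\Phi(J_nr)-\Phi(s)\qquad(r\in\mathbb R,\ |s|\le1).
\end{equation}
The primitive $\Phi_n$ of $\gamma_n$ that vanishes at $0$ satisfies $\frac n2|r-J_nr|^2\le\Phi_n(r)\le\Phi(r)$. Hence
\begin{equation}\label{res}
|r-J_nr|\le(|r|-1)^++Cn^{-1/2}.
\end{equation}

Given an admissible drift $\bb$, consider the Neumann problem
\begin{equation}\label{pen}
\d\phi+\big[\bb\cdot\nabla\phi-\Delta\phi+\gamma_n(\phi)+f(\phi)\big]\d t=g(\cdot,\phi,\bb)\,\d W,\qquad\phi(0)=\varphi_0 .
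\end{equation}
After stopping $\bb$, the nonlinearities are Lipschitz. So there is a unique solution in $C([0,T];H)\cap L^2(0,T;V_1)$ \cite[Theorem 4.2.4]{LR}. By (A2),
\[
|\nabla[g(\cdot,\phi,\bb)]|\le C(1+|\nabla\phi|).
\]
The linear theory of the stochastic heat equation in the triple $V_2\subset V_1\subset H$ then shows that $\phi$ is regular.

\begin{lem}\label{Lpen}
With $C$ independent of $n$, $\bb$ and $\varphi_0$, we have
\[
\E\|\gamma_n(\phi)\|_{L^1(Q)}\le C,\qquad\E\|\phi-J_n\phi\|^2_{L^\infty(Q)}\le Cn^{-3/8}.
\]
\end{lem}
\begin{proof}
It\^o's formula for $\|\phi\|^2$ gives $\E\int_Q\phi\,\gamma_n(\phi)\le C$. By \eqref{sub} with $s=\pm1$, we have $|\gamma_n(r)|\le r\gamma_n(r)+C$. This proves the first bound.

For $y=\phi-1$ we have $\mathsf a\le-ny+C$ and $|\mathsf s|\le C$ on $\{y>0\}$. Take $\Psi_k$ as above with $q=8$. Distinguish whether or not $r$ exceeds a large multiple of $n^{-1/2}$. This shows that
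\[
C(\Psi_k'+\Psi_k'')(r)\le\tfrac n2\,r\Psi_k'(r)+C'n^{-3}.
\]
It\^o's formula and the limit $k\to\infty$ therefore give $\E\int_Q(y^+)^8\le Cn^{-4}$. Now \eqref{mo1} with $p=2$, $q=8$, $K=Cn$ and $Y=n^{-1/2}$ yields $\E\|y^+\|^2_{L^\infty(Q)}\le Cn^{-3/8}$. The same holds for $-\phi-1$, and \eqref{res} concludes the proof.
\end{proof}

Set $\delta_n=n^{-1/8}$ and
\[
\rho_n=\inf\{t:\|\phi(t)-J_n\phi(t)\|_\infty>\delta_n\}\wedge T .
\]
Then $\P(\rho_n<T)\to0$, uniformly in $\bb$. For large $n$ we have $|\phi-J_n\phi|\le\delta_n$ and $|\phi|\le2$ on $[0,\rho_n]$.

\subsection{Gradient estimates}
\begin{lem}\label{Lth}
Let $\theta\in C^2([0,\infty))$ be convex and nondecreasing, with $\theta'$ and $s\theta''$ bounded. Let $\phi$ solve \eqref{pen}, and evaluate $\theta$ and its derivatives at $s=|\nabla\phi|^2$. Then
\begin{equation}\label{th}
\d\int_\OO\theta+2\int_\OO\theta'\big(|\nabla^2\phi|^2+\Sigma(\phi):\nabla\bb\big)\d t\le C\Big[\int_{\partial\OO}s\theta'+\int_\OO(\theta'+s\theta'')(1+s)\Big]\d t+\d M,
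\end{equation}
where $\d\langle M\rangle\le C\big(\int_\OO\theta'(1+s)\big)^2\d t$. The constant $C$ is independent of $n$, $\bb$ and $\theta$.
\end{lem}
\begin{proof}
Apply It\^o's formula with $\Psi(p)=\theta(|p|^2)$, and put $\boldsymbol w=2\theta'\nabla\phi$. This field is tangent to $\partial\OO$. For smooth $\phi\in V_2$, integrate by parts twice and differentiate the relation $\nabla\phi\cdot\bn=0$ along $\boldsymbol w$. We get
\[
-\int_\OO\div\boldsymbol w\,\Delta\phi=-\int_\OO\partial_jw_i\,\partial_{ij}\phi-\int_{\partial\OO}w_i\,\partial_in_j\,\partial_j\phi\le-2\int_\OO\theta'|\nabla^2\phi|^2+C\int_{\partial\OO}s\theta' .
\]
By density this holds on all of $V_2$. The convective term gives
\[
-\int_\OO\boldsymbol w\cdot\nabla(\bb\cdot\nabla\phi)=-2\int_\OO\theta'\,\Sigma(\phi):\nabla\bb .
\]
The potential gives $-2\int_\OO s\theta'\,(\gamma_n+f)'(\phi)\le C\int_\OO s\theta'$. The It\^o correction and $\langle M\rangle$ are bounded using $|\nabla g|^2\le C(1+s)$.
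\end{proof}

For $\theta(s)=s$, the trace inequality in \eqref{Lad} gives
\begin{equation}\label{H1}
\d\|\nabla\phi\|^2+\Big(\|\nabla^2\phi\|^2+2\int_\OO\Sigma(\phi):\nabla\bb\Big)\d t\le C(1+\|\nabla\phi\|^2)\,\d t+\d M .
\end{equation}

\begin{lem}\label{Lq}
Let $\phi^n$ solve \eqref{pen} with admissible drifts $\bb^n$ such that $\|\nabla\bb^n\|_{L^2(Q)}$ is bounded in probability. Then the following quantities are bounded in probability:
\begin{itemize}
\item[(a)] the norms of $\phi^n$ in $L^\infty(0,T;V_1)\cap L^2(0,T;V_2)$ and of $\nabla\phi^n$ in $L^4(Q)$;
\item[(b)] $\sup_{[0,\zeta_n]}\|\nabla\phi^n\|_q^q+\int_{Q_{\zeta_n}}|\nabla\phi^n|^{q-2}|\nabla^2\phi^n|^2$, if $q\ge4$, $\varphi_0\in W^{1,q}$ a.s., and $\zeta_n\le T$ are stopping times such that $\int_0^{\zeta_n}\|\nabla\bb^n\|^{4/(4-d)}$ is bounded in probability;
\item[(c)] $\sup_{t\le T}t\|\nabla\phi^n(t)\|_4^4+\int_Qt\,|\nabla\phi^n|^2|\nabla^2\phi^n|^2$, if $d=2$.
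\end{itemize}
\end{lem}
\begin{proof}
Up to time $\rho_n$, \eqref{GN} bounds the convective term in \eqref{H1} by $\frac12\|\nabla^2\phi^n\|^2+C\|\nabla\bb^n\|^2$. So (a) follows from Lemma~\ref{Lgr} and \eqref{GN}.

For (b), define $\theta=\theta_k$ by $\theta(0)=0$ and $\theta'(s)=\frac q2\big(\frac{ks}{k+s}\big)^{q/2-1}$. Then $s\theta''\le(\frac q2-1)\theta'$ and $s\theta'\le\frac q2\theta$. Hence $w=\theta(|\nabla\phi^n|^2)^{1/2}$ satisfies $|\nabla w|^2\le\frac q2\theta'|\nabla^2\phi^n|^2$. The convective and boundary terms in \eqref{th} are at most $C\|\nabla\bb^n\|\|w\|_4^2+C\|w\|^2_{L^2(\partial\OO)}$. By \eqref{Lad} and Young's inequality,
\[
\d\int_\OO\theta+\int_\OO\theta'|\nabla^2\phi^n|^2\d t\le C_q\big(1+\|\nabla\bb^n\|^{\frac4{4-d}}\big)\Big(1+\int_\OO\theta\Big)\d t+\d M .
\]
Lemma~\ref{Lgr} gives tail bounds independent of $k$ and $n$. Since $\theta_k\uparrow s^{q/2}$ and $\theta_k'\uparrow\frac q2s^{q/2-1}$, (b) follows.

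For (c), take $q=4$ and multiply the last inequality by $t$. The extra term is at most $\int_Q|\nabla\phi^n|^4$, which is controlled by (a).
\end{proof}

\subsection{Approximation of a given solution}
\begin{lem}\label{Lcmp}
Let $(\bu,\varphi,\eta)$ be a solution, and let $\phi$ solve \eqref{pen} with the same $\varphi_0$. For $t\le\rho_n$,
\begin{multline}\label{cmp}
\|(\varphi-\phi)(t)\|^2+\int_0^t\|\nabla(\varphi-\phi)\|^2\le C\int_0^t\big(\|\varphi-\phi\|^2+\|\bu-\bb\|^2\big)+2\delta_n|\eta|(\overline Q_t)\\
+2\int_0^t\big(\varphi-\phi,[g(\cdot,\varphi,\bu)-g(\cdot,\phi,\bb)]\,\d W\big).
\end{multline}
In particular, the solutions $\phi^n$ of \eqref{pen} with $\bb=P_n\bu$ converge to $\varphi$ in probability in $C([0,T];H)\cap L^2(0,T;V_1)$.
\end{lem}
\begin{proof}
Let $R=(I-\eps\Delta)^{-1}$ with Neumann conditions. This operator is a contraction of $L^\infty$. It maps $H$ into $V_2\subset C(\overline\OO)$, and hence maps measures into $H$. By \eqref{w2}, $R\varphi$ is a continuous $H$-valued semimartingale.

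Add \eqref{w3}, with $\psi=RJ_n\phi\in C(\overline Q;[-1,1])$, to It\^o's formula for $\frac12\|\phi\|^2$. Then subtract the product formula for $(R\varphi,\phi)$. The terms on the left involving $\Phi$, $\eta$ and $\gamma_n$ are
\[
\int_{Q_t}\big[\Phi(\varphi)-\Phi(RJ_n\phi)\big]+\int_{\overline Q_t}R(J_n\phi-\phi)\,\d\eta+\int_{Q_t}\gamma_n(\phi)(\phi-R\varphi).
\]
By \eqref{sub}, their sum is at least
\[
\int_{Q_t}\big[\Phi(\varphi)-\Phi(R\varphi)+\Phi(J_n\phi)-\Phi(RJ_n\phi)\big]-\delta_n|\eta|(\overline Q_t).
\]
The integral tends to $0$ as $\eps\to0$, because $\Phi$ is continuous on $[-1,1]$. All other terms converge, since $R\to I$ strongly in $H$ and $V_1$, and $\bu\cdot\nabla\varphi\in L^2(0,T;V_1^*)$.

The two convective terms combine into $\int_{Q_t}\varphi\,(\bu-\bb)\cdot\nabla(\phi-\varphi)$. As $|\varphi|\le1$ and $f,g$ are Lipschitz, Young's inequality gives \eqref{cmp}. The last assertion follows from Lemma~\ref{Lgr}.
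\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec4}
\subsection{Faedo--Galerkin approximation}
We seek $(\bu^n,\varphi^n)$ such that $\bu^n$ takes values in $Z_n$ and satisfies \eqref{w1} for $\bv\in Z_n$, while $\varphi^n$ solves \eqref{pen} with $\bb=\bu^n$. By splitting $\Omega$ into $\mathscr F_0$-sets, we may assume for this step that the data are bounded.

Apart from the Laplacian, the drift maps $Z_n\times V_1$ into $Z_n\times H$ and is Lipschitz on bounded sets. The noise coefficients are Lipschitz on $Z_n\times H$. Compose this part of the drift with the radial retraction onto a ball of $Z_n\times V_1$. Then \cite[Theorem 4.2.4]{LR} gives a unique solution, whose second component is regular as before. We thus obtain a unique solution up to the explosion time of
\[
E_n=1+\|\bu^n\|^2+\|\nabla\varphi^n\|^2 .
\]

\subsection{Uniform estimates and tightness}
Add \eqref{H1} to It\^o's formula for $\|\bu^n\|^2$. The capillary terms cancel, and (A3) gives
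\[
\d E_n+\big[(2\nu_*-\kappa)\|\nabla\bu^n\|^2+\|\nabla^2\varphi^n\|^2\big]\d t\le CE_n\,\d t+\d M,\qquad\d\langle M\rangle\le CE_n\big(E_n+\kappa\|\nabla\bu^n\|^2\big)\d t .
\]
By Lemma~\ref{Lgr} there is no explosion. Moreover, $\bu^n$ and $\varphi^n$ are bounded in probability in
\[
L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs)\qquad\text{and}\qquad L^\infty(0,T;V_1)\cap L^2(0,T;V_2).
\]
The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give the bound in (i), uniformly in $n$. When $\kappa>0$, one first takes expectations to control the dissipation, and then applies BDG.

The drift of $\bu^n$ is bounded in $D(\bA^{-2})$ by $C(\|\nabla\bu^n\|+E_n)$, and $\|G(\bu^n,\varphi^n)\|_*\le CE_n^{1/2}$. So $\bu^n$ is bounded in probability in $C^{1/4}([0,T];D(\bA^{-2}))$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, its laws are tight in $L^2(0,T;\Hs)\cap C([0,T];\Vd)$.

For $\varphi^n$, fix $s$ and set $\psi=J_n\varphi^n(s)$. Then $|\psi|\le1$ and $\|\nabla\psi\|\le\|\nabla\varphi^n(s)\|$. It\^o's formula and \eqref{sub} give, for $s\le t\le\rho_n$,
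\[
\|\varphi^n(t)-\psi\|^2\le C\delta_n^2+C(t-s)\sup E_n+M^s_t ,
\]
where $M^s$ is a martingale with $M^s_s=0$ and $\d\langle M^s\rangle\le C\,\d t$. On a grid of mesh $\delta$, BDG yields
\[
\E\max_j\sup_{j\delta\le t\le(j+1)\delta}|M^{j\delta}_t|^4\le C\delta .
\]
Hence the modulus of continuity of $\varphi^n$ in $H$ tends to $0$ in probability as $n\to\infty$ and then $\delta\to0$. Together with the bounds above, this proves tightness in $C([0,T];H)\cap L^2(0,T;V_1)$.

\subsection{Passage to the limit}\label{ss:lim}
We apply the Prokhorov and Skorokhod theorems. Along a subsequence, we obtain copies of $(\bu^n,\varphi^n)$, of the Wiener process and of the initial datum that converge almost surely. The convergence is in the spaces above, and in $\Hs\times V_1$ for the datum. As usual (see \cite{DGHT,DGS}), each copy solves the $n$-th system with its own Wiener process $W^n$. The limit $W$ is a cylindrical Wiener process for the augmented filtration generated by the limit variables.

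By \cite[Lemma 2.1]{DGHT}, if the integrands converge in probability in $L^2(0,T)$, then so do their stochastic integrals against $W^n$. The convergence is uniform in time if the integrands are bounded in probability in $L^\infty(0,T)$, since the integrals are then bounded in probability in a H\"older space. By (A2) and (A3), this applies to $G$ with values in $\cL^2(U,\Vd)$, to $g$, and to $(\varphi^n,g)$. Passing to a subsequence, we may assume that these integrals converge almost surely. By Lemma~\ref{Lpen}, we may also assume that $\|\varphi^n-J_n\varphi^n\|_{L^\infty(Q)}\to0$ almost surely. In particular $|\varphi|\le1$.

A sequence that is bounded in probability has an almost surely finite lower limit. So, for almost every $\omega$, there is a further subsequence along which the energy norms and $\|\gamma_n(\varphi^n)\|_{L^1(Q)}$ are bounded. We may assume that $\gamma_n(\varphi^n)\to\eta$ and $|\gamma_n(\varphi^n)|\to\bar\eta$ weakly$^*$ as measures on $\overline Q$.

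The regularity in Definition~\ref{def} and the bound (i) follow by lower semicontinuity. Since $\Sigma(\varphi^n)\to\Sigma(\varphi)$ and $\bu^n\otimes\bu^n\to\bu\otimes\bu$ in $L^1(Q)$, we obtain \eqref{w1} for $\bv\in\bigcup_mZ_m$, and then for $\bv\in\Vs$ by density.

By It\^o's formula and \eqref{sub}, $\varphi^n$ satisfies \eqref{w3} with $\Phi(J_n\varphi^n)$ in place of $\Phi(\varphi)$ and $\gamma_n(\varphi^n)$ in place of $\eta$. We can pass to the limit in this inequality, and in \eqref{pen}, at $t=T$ and whenever $\bar\eta(\{t\}\times\overline\OO)=0$. By right-continuity, \eqref{w2} and \eqref{w3} hold for all $t$. Finally, \eqref{w2} determines $\eta$. So $\eta$ is measurable and does not depend on the last subsequence.

\subsection{The energy inequality}
Assume (A4) with $\kappa=0$. The approximations satisfy \eqref{kin}, and the two terms containing $G$ converge in probability. By lower semicontinuity of the left-hand side and weak continuity in time, it suffices to show, for each fixed $t$, that
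\begin{equation}\label{usc}
\Big(\int_{Q_t}\Sigma(\varphi^n):\nabla\bu^n-\int_{Q_t}\Sigma(\varphi):\nabla\bu\Big)^+\to0\quad\text{in probability}.
\end{equation}
Both factors converge only weakly in $L^2(Q)$. We shall see that large gradients contribute with a favourable sign.

Fix a smooth convex $\theta$ with $\theta=0$ on $[0,1]$ and $\theta'=1$ on $[2,\infty)$. Put $\theta_k(s)=k\theta(s/k)$ for $k\ge1$, and $s_n=|\nabla\varphi^n|^2$. By \eqref{th},
\[
2\int_{Q_t}\theta_k'(s_n)\Sigma(\varphi^n):\nabla\bu^n\le\int_\OO\theta_k(s_n(0))+C\int_0^T\Big(\int_\OO+\int_{\partial\OO}\Big)s_n\mathbf 1_{\{s_n>k\}}+M_t ,
\]
where $\langle M\rangle_T\le C\sup E_n\int_Qs_n\mathbf 1_{\{s_n>k\}}$. The initial gradients converge in $L^2(\OO)$. Moreover, $\nabla\varphi^n\to\nabla\varphi$ in probability in $L^2(Q)$ and, by \eqref{Lad}, in $L^2((0,T)\times\partial\OO)$. So the right-hand side tends to $0$ in probability as $n\to\infty$ and then $k\to\infty$.

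For fixed $k$, the tensor $(1-\theta_k'(s_n))\Sigma(\varphi^n)$ is a bounded continuous function of $\nabla\varphi^n$, so it converges strongly in $L^2(Q)$. Its integral against $\nabla\bu^n$ therefore converges in probability to
\[
\int_{Q_t}\big(1-\theta_k'(|\nabla\varphi|^2)\big)\Sigma(\varphi):\nabla\bu .
\]
As $k\to\infty$ this tends to $\int_{Q_t}\Sigma(\varphi):\nabla\bu$, because $\Sigma(\varphi)\in L^2(Q)$. This proves \eqref{usc} and completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorems~\ref{T2} and \ref{T3}}\label{sec5}
Consider two solutions $(\bu_i,\varphi_i,\eta_i)$, $i=1,2$, on the same basis and with the same datum. Set $\bu=\bu_1-\bu_2$ and $\varphi=\varphi_1-\varphi_2$. We first assume (A4) and treat both dimensions together. If $d=2$, put $\zeta=T$, $q=4$ and $\beta=\frac14$. If $d=3$, take $\zeta$ and $q$ from Theorem~\ref{T3} and put $\beta=0$.

Let $\phi_i^n$ solve \eqref{pen} with drift $P_n\bu_i$, and let $\rho_{n,i}$ be the associated stopping times. Define $\phi^n=\phi_1^n-\phi_2^n$ and
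\begin{gather*}
a_n=1+\|\nabla\bu_1\|^{\frac4{4-d}}+\sum_{i=1,2}\big(\|\nabla\bu_i\|^2+\|\varphi_i\|_{V_2}^2+\|\phi_i^n\|_{V_2}^2\big),\\
X(t)=\sup_{[0,t]}\big(\|\bu\|^2+\|\varphi\|_\infty^2+\|\phi^n\|_\infty^2\big).
\end{gather*}
Let $\tau_{n,N}$ be the minimum of $\zeta$, $\rho_{n,1}$, $\rho_{n,2}$ and
\[
\inf\Big\{t:\int_0^ta_n+\|\bu_1(t)\|+\|\bu_2(t)\|+t^\beta\|\nabla\phi_1^n(t)\|_q>N\Big\}.
\]
Lemmas~\ref{Lpen} and \ref{Lq} give
\begin{equation}\label{stop}
\lim_{N\to\infty}\limsup_{n\to\infty}\P(\tau_{n,N}<\zeta)=0 .
\end{equation}
We fix $N$ and let $\tau\le\tau_{n,N}$ be any stopping time. The symbol $o(1)$ denotes quantities that tend to $0$ as $n\to\infty$, uniformly in $\tau$. On $[0,\tau]$ we have $X\le C_N$, and $\|\nabla\phi_i^n\|_4^4+\|\nabla\varphi_i\|_4^4\le Ca_n$ by \eqref{GN}.

\subsection{The supremum estimate}
For an admissible drift $\bb$, let $S(t,s)$ be the evolution operator of $\partial_t+\bb\cdot\nabla-\Delta$ with Neumann conditions. Nash's argument \cite{Nash} gives
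\begin{equation}\label{nash}
\|S(t,s)\|_{L^r\to L^\infty}\le C(t-s)^{-\frac d{2r}}\qquad(1\le r\le\infty),
\end{equation}
with $C=C(\OO,T)$. Indeed, $S$ is a contraction in $L^1$ and $L^\infty$, and the drift disappears from the $L^2$ energy identity. Nash's inequality then gives the $L^1\to L^2$ bound. The adjoint has the same structure, and \eqref{nash} follows by duality and interpolation.

Fix $j\in\{1,2\}$ and $m\ge n$, and put $w=\phi_1^n-\phi_j^m$ and $\boldsymbol c=P_n\bu_1-P_m\bu_j$. Let $h$ solve, path by path,
\[
\partial_th+P_m\bu_j\cdot\nabla h-\Delta h=|\boldsymbol c\cdot\nabla\phi_1^n|,\qquad\partial_\bn h=0,\qquad h(0)=2\delta_n .
\]
Apply \eqref{nash} with $\frac1r=\frac12+\frac1q$. For $t\le\tau$ we get
\[
2\delta_n\le h(t)\le2\delta_n+CN\sup_{[0,t]}\|\boldsymbol c\|\int_0^t(t-s)^{-\frac d{2r}}s^{-\beta}\,\d s\le2\delta_n+C_N\sup_{[0,t]}\|\boldsymbol c\|=:Y_t ,
\]
where we take $C_N\ge1$. The integral is bounded because $(\frac d{2r},\beta)=(\frac34,\frac14)$ if $d=2$, while $\frac d{2r}<1$ and $\beta=0$ if $d=3$.

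The process $y=w-h$ satisfies the equation of Lemma~\ref{Lmo} with drift $P_m\bu_j$ and
\[
\mathsf a\le-\big[\gamma_n(\phi_1^n)-\gamma_m(\phi_j^m)\big]+C|w|,\qquad|\mathsf s|\le C(|w|+\|\boldsymbol c\|).
\]
Consider the set $\{y>0\}$ before time $\tau\wedge\rho_{m,j}$. There $w>\delta_n+\delta_m$, so $J_n\phi_1^n>J_m\phi_j^m$. By monotonicity of $\partial\Phi$, the bracket is nonnegative. Also $|w|\le y+Y$ on this set. Hence \eqref{mo2} applies to $w-h$, and in the same way to $-w-h$.

Next, $\|\boldsymbol c\|\le\|\bu_1-\bu_j\|+\|\bu_1-P_n\bu_1\|$. Since $\bu_1\in C([0,\zeta];\Hs)$, dominated convergence gives $\E\sup_{(0,\tau)}\|\bu_1-P_n\bu_1\|^2=o(1)$. Therefore
\[
\E\|\phi_1^n-\phi_j^m\|^2_{L^\infty(Q_{\tau\wedge\rho_{m,j}})}\le C_N\E\sup_{[0,\tau]}\|\bu_1-\bu_j\|^2+o(1),
\]
uniformly in $m\ge n$. Let $m\to\infty$ along a subsequence, using Lemma~\ref{Lcmp} and Fatou's lemma. The same bound then holds for $\phi_1^n-\varphi_j$ on $Q_\tau$. Combining the cases $j=1$, $j=2$ and $m=n$, we obtain
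\begin{equation}\label{sup}
\E\|\phi_1^n-\varphi_1\|^2_{L^\infty(Q_\tau)}=o(1),\qquad\E X(\tau)\le C_N\E\sup_{[0,\tau]}\|\bu\|^2+o(1).
\end{equation}

\subsection{The weighted gradient estimate}
We drop the index $n$ from $\phi^n$, $\phi_i^n$ and $a_n$, and write $\bb=P_n\bu_1$. The drift of $\phi$ is
\[
\Delta\phi-\bb\cdot\nabla\phi-P_n\bu\cdot\nabla\phi_2-(\gamma_n+f)(\phi_1)+(\gamma_n+f)(\phi_2),
\]
and its noise coefficient is bounded pointwise by $CX^{1/2}$.

Let $\vartheta(p)=|p|^2/(1+|p|^2/k)$. Uniformly in $k$,
\[
\vartheta\le|p|^2,\qquad|\vartheta_p|\le2\vartheta^{1/2},\qquad\vartheta_p\cdot p\ge0,\qquad|\vartheta_{pp}|\le C .
\]
Since $|\phi|\le4$ on $[0,\tau]$, we may replace $\phi^2$ by a bounded smooth function of $\phi$. So It\^o's formula applies to $\int_\OO\phi^2\vartheta(\nabla\phi_1)$. We estimate its drift terms one by one.

\smallskip\noindent\emph{Diffusion.} By Young's inequality,
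\begin{align*}
\int_\OO\big[2\phi\vartheta\Delta\phi-\div(\phi^2\vartheta_p)\Delta\phi_1\big]&\le-2\int_\OO\vartheta|\nabla\phi|^2+C\int_\OO\big(|\phi|\,\vartheta^{\frac12}|\nabla\phi|\,|\nabla^2\phi_1|+\phi^2|\nabla^2\phi_1|^2\big)\\
&\le-\int_\OO\vartheta|\nabla\phi|^2+CXa .
\end{align*}

\noindent\emph{Transport by $\bb$.} Since $\int_\OO\bb\cdot\nabla(\phi^2\vartheta)=0$, what remains is
\[
-\int_\OO\phi^2\,\vartheta_{p_i}\,\partial_ib_j\,\partial_j\phi_1\le CX\|\nabla\bu_1\|\,\|\nabla\phi_1\|_4^2\le CXa .
\]

\noindent\emph{Singular term.} It has the good sign:
\[
-\int_\OO\big[2\phi\,\vartheta\,(\gamma_n(\phi_1)-\gamma_n(\phi_2))+\phi^2\gamma_n'(\phi_1)\,\vartheta_p\cdot\nabla\phi_1\big]\le0 .
\]

\noindent\emph{Terms with $f$, and the It\^o correction.} These are at most $CX(1+\|\nabla\phi_1\|^2)\le CXa$.

\smallskip\noindent\emph{Source.} We have
\[
-2\int_\OO\phi\,\vartheta\,P_n\bu\cdot\nabla\phi_2\le2X^{\frac12}\|\nabla\phi_1\|_4^2\,\|\nabla\phi_2\|_4\,\|P_n\bu\|_4 .
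\]
If $d=2$, this is at most $C(Xa)^{3/4}\|\nabla\bu\|^{1/2}$ by \eqref{Lad}. If $d=3$, it is at most $C_N(Xa)^{1/2}\|\nabla\bu\|$, because $\|\nabla\phi_1\|_4\le C_N$. In both cases it is at most $\eps\|\nabla\bu\|^2+C_{N,\eps}Xa$, for any $\eps>0$.

\smallskip
We have $\phi(0)=0$. Localizing the martingale, taking expectations and letting $k\to\infty$, we conclude that
\begin{equation}\label{wei}
\E\int_{Q_\tau}|\nabla\phi_1|^2|\nabla\phi|^2\le\eps\,\E\int_0^\tau\|\nabla\bu\|^2+C_{N,\eps}\,\E\int_0^\tau Xa .
\end{equation}

\subsection{The capillary stress}
We have
\[
\Sigma(\varphi_1)-\Sigma(\varphi_2)=\nabla\varphi_1\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\varphi_1-\nabla\varphi\otimes\nabla\varphi .
\]
For the last term, \eqref{GN} gives $\|\nabla\varphi\|_4^4\le CXa$. For the others we write
\[
|\nabla\varphi_1||\nabla\varphi|\le|\nabla\phi_1||\nabla\phi|+|\nabla(\varphi_1-\phi_1)||\nabla\phi|+|\nabla\varphi_1||\nabla(\varphi-\phi)| .
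\]
By \eqref{GN}, the squared $L^2(Q_\tau)$ norm of the second term is at most $C_N\|\varphi_1-\phi_1\|_{L^\infty(Q_\tau)}$. Its expectation is $o(1)$ by \eqref{sup}. The squared norm of the third term is at most $C_N$. For every $k$ it is also at most
\[
k^2\|\nabla(\varphi-\phi)\|^2_{L^2(Q)}+C_N\big\|\nabla\varphi_1\mathbf 1_{\{|\nabla\varphi_1|>k\}}\big\|^2_{L^4(Q)} .
\]
So its expectation is $o(1)$, by Lemma~\ref{Lcmp} and dominated convergence. With \eqref{wei}, we obtain for every $\eps>0$
\begin{equation}\label{str}
\E\int_0^\tau\|\Sigma(\varphi_1)-\Sigma(\varphi_2)\|^2\le\eps\,\E\int_0^\tau\|\nabla\bu\|^2+C_{N,\eps}\,\E\int_0^\tau Xa+o(1).
\end{equation}

\subsection{Uniqueness under (A4)}
Add \eqref{kin} for the two solutions and subtract twice the product formula for $(\bu_1,\bu_2)$. On $[0,\zeta]$ this formula follows from the one for $(P_k\bu_1,P_k\bu_2)$ as $k\to\infty$. Indeed, the drift of $\bu_1$ lies in $L^2(0,\zeta;\Vd)$ and $\bu_2\in L^2(0,\zeta;\Vs)$. The drift of $\bu_2$ lies in $L^{4/d}(0,\zeta;\Vd)$ and $\bu_1\in L^{4/(4-d)}(0,\zeta;\Vs)$.

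Write $\widetilde G=G(\bu_1,\varphi_1)-G(\bu_2,\varphi_2)$. For $t\le\zeta$ we get
\begin{multline*}
\|\bu(t)\|^2+4\int_{Q_t}\nu(\varphi_2)|D\bu|^2\le\int_0^t\|\widetilde G\|^2+2\int_0^t(\bu,\widetilde G\,\d W)\\
+\int_{Q_t}\Big[2\big(\Sigma(\varphi_1)-\Sigma(\varphi_2)\big):\nabla\bu-4\big(\nu(\varphi_1)-\nu(\varphi_2)\big)D\bu_1:D\bu-2(\bu\cdot\nabla)\bu_1\cdot\bu\Big].
\end{multline*}
Integrated over $\OO$, the last two terms are bounded by
\[
C\|\varphi\|_\infty\|\nabla\bu_1\|\|\nabla\bu\|+C\|\nabla\bu_1\|\|\bu\|^{2-\frac d2}\|\nabla\bu\|^{\frac d2}.
\]
By (A4) and Young's inequality, with $c=\nu_*-\kappa/2>0$,
\[
\|\bu(t)\|^2+c\int_0^t\|\nabla\bu\|^2\le C\int_0^t\big(Xa+\|\Sigma(\varphi_1)-\Sigma(\varphi_2)\|^2\big)+M_t ,
\]
where $\d\langle M\rangle\le C\|\bu\|^2(\|\nabla\bu\|^2+X)\,\d t$.

Take expectations at time $\tau$ and use \eqref{str} with $\eps$ small. This bounds $\E\int_0^\tau\|\nabla\bu\|^2$ by $C_N\E\int_0^\tau Xa+o(1)$. Then \eqref{str} and BDG give the same bound for $\E\sup_{[0,\tau]}\|\bu\|^2$. By \eqref{sup},
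\[
\E X(\tau)\le C_N\,\E\int_0^\tau Xa+o(1)\qquad\text{for all stopping times }\tau\le\tau_{n,N}.
\]

Let $\tau_j$ be the minimum of $\tau_{n,N}$ and the first time at which $\int_0^ta$ reaches $j/(2C_N)$. Set $x_j=\E X(\tau_j)<\infty$. Since $X$ is nondecreasing, $x_j\le\frac12\sum_{i=1}^jx_i+o(1)$. By induction, $x_j=o(1)$ for every $j$. As $\tau_j=\tau_{n,N}$ for $j>2NC_N$, it follows that $\E X(\tau_{n,N})\to0$.

In view of \eqref{stop}, $\bu=0$ and $\varphi=0$ on $[0,\zeta]$. Then $\eta_1=\eta_2$ on $\overline Q_\zeta$ by \eqref{w2}. This proves Theorem~\ref{T3}, and uniqueness in Theorem~\ref{T2} under (A4).

\subsection{Uniqueness under (A4$'$)}
Here the dual-norm argument of \cite[Proposition 4.1]{DGS} can be combined with Lemma~\ref{Lcmp}. Apply \eqref{cmp} to $\varphi_1$ and $\phi_2^n$, and let $n\to\infty$. We get
\[
\|\varphi(t)\|^2+\int_0^t\|\nabla\varphi\|^2\le C_0\int_0^t\big(\|\varphi\|^2+\|\bu\|^2\big)+M_t .
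\]
Put $\Gamma=\sum_i(\|\bu_i\|_4+\|\nabla\varphi_i\|_4)$, which lies in $L^4(0,T)$ since $d=2$. In It\^o's formula for $\|\bu\|_*^2$, the nonlinear terms are at most
\[
C\Gamma\big(\|\bu\|+\|\nabla\varphi\|\big)\|\nabla\bA^{-1}\bu\|_4\le C\Gamma\big(\|\bu\|+\|\nabla\varphi\|\big)\|\bu\|^{\frac12}\|\bu\|_*^{\frac12}.
\]
Hence, for every $\eps>0$,
\[
\d\|\bu\|_*^2+\nu\|\bu\|^2\d t\le\big[\eps\|\nabla\varphi\|^2+C_\eps(1+\Gamma^4)\big(\|\bu\|_*^2+\|\varphi\|^2\big)\big]\d t+\d M .
\]
Choose $\eps=\nu/C_0$ and add $\eps$ times the first inequality. Lemma~\ref{Lgr} with $Z=0$ gives $\bu=0$ and $\varphi=0$.

\subsection{Existence of probabilistically strong solutions}
By \cite[Lemma 1.1]{GK}, a sequence of random variables in a Polish space converges in probability under the following condition: any two subsequences have a further joint subsequence converging in law to a measure carried by the diagonal.

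Apply the argument of Section~\ref{sec4} to pairs of Galerkin approximations. Every limit consists of two solutions with the same Wiener process and the same datum, and these coincide when $d=2$. Thus $(\bu^n,\varphi^n)$ converges in probability on the original space, and Subsection~\ref{ss:lim} can be carried out there. This completes the proof of Theorem~\ref{T2}.

\section{Proof of Theorems~\ref{T4} and \ref{T5}}\label{sec6}
\subsection{Regularity}
For $\bv\in D(\bA)$ write $\bA\bv=-\Delta\bv+\nabla p_\bv$, with $p_\bv$ of zero mean. The maps $\bv\mapsto p_\bv$ and $\bv\mapsto\nabla\bv$ are compact from $D(\bA)$ to $L^4$. Therefore
\[
\|p_\bv\|_4+\|\nabla\bv\|_4\le\eps\|\bA\bv\|+C_\eps\|\nabla\bv\| .
\]
For $\psi\in W^{1,4}$ and $\nu=\nu(\psi)$, it follows that
\begin{equation}\label{sto}
-\big(\div(2\nu D\bv),\bA\bv\big)=\big(\nu\bA\bv+p_\bv\nabla\nu-2D\bv\nabla\nu,\bA\bv\big)\ge\frac{\nu_*}2\|\bA\bv\|^2-\varpi(\|\nabla\psi\|_4)\|\nabla\bv\|^2,
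\end{equation}
with a continuous increasing function $\varpi$. By \eqref{Lad} we also have
\begin{equation}\label{conv}
|((\bu\cdot\nabla)\bv,\bA\bv)|\le\eps\|\bA\bv\|^2+C_\eps\|\nabla\bv\|^2\times\begin{cases}\|\bu\|_4^4,&d=2,\\ \|\nabla\bu\|^4,&d=3,\end{cases}
\end{equation}
where for $d=3$ we use $H^1\subset L^6$ and $\|\nabla\bv\|_3^2\le C\|\nabla\bv\|\|\bA\bv\|$.

\smallskip\noindent\emph{Proof of (i).} The claims on $\varphi$ follow from Lemmas~\ref{Lq} and \ref{Lcmp} by lower semicontinuity. In particular $\div\Sigma(\varphi)\in L^2(t_0,T;L^2)$.

Let $\bz$ solve $\d\bz+\bA\bz\,\d t=G(\bu,\varphi)\,\d W$ with $\bz(0)=0$. By the assumption on $G$, its paths lie in $C([0,T];\Vs)\cap L^2(0,T;D(\bA))$. Path by path and up to a gradient, $\bv=\bu-\bz$ solves the linear equation
\[
\partial_t\bv-\div(2\nu(\varphi)D\bv)+(\bu\cdot\nabla)\bv=\bA\bz+\div(2\nu(\varphi)D\bz)-(\bu\cdot\nabla)\bz-\div\Sigma(\varphi).
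\]
The right-hand side lies in $L^2(t_0,T;L^2)$, and $\bu\in L^4(Q)$. Choose $t_0$ such that $\bv(t_0)\in\Vs$, which holds for almost every $t_0$. Test the Galerkin approximations of this equation with $\bA\bv$, and use \eqref{sto} and \eqref{conv}. This produces a solution in
\[
H^1(t_0,T;\Hs)\cap L^2(t_0,T;D(\bA))\subset C([t_0,T];\Vs).
\]
It equals $\bv$, because weak solutions of the linear equation are unique. For data in $\Vs\times W^{1,4}$, the argument works with $t_0=0$ by Lemma~\ref{Lq}(b).

\smallskip\noindent\emph{Proof of (ii).} For the approximations of Section~\ref{sec4}, let
\[
\zeta_n=\inf\Big\{t:\int_0^t\|\nabla\bu^n\|^4\ge1\Big\}\wedge T .
\]
By Lemma~\ref{Lq}(b), $\sup_{[0,\zeta_n]}\|\nabla\varphi^n\|_4$ and $\|\div\Sigma(\varphi^n)\|_{L^2(Q_{\zeta_n})}$ are bounded in probability. Apply It\^o's formula to $\|\nabla\bu^n\|^2$, and use \eqref{sto}, \eqref{conv} and Lemma~\ref{Lgr}. This shows that $\sup_{[0,\zeta_n]}\|\nabla\bu^n\|$ is bounded in probability, and hence so is $1/\zeta_n$.

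By lower semicontinuity, $\P\big(\int_0^t\|\nabla\bu\|^4>1\big)\to0$ as $t\to0$. We may therefore take $\zeta=\inf\{t:\int_0^t\|\nabla\bu\|^4>1\}\wedge T$. \qed

\subsection{Strict separation}
We now assume the hypotheses of Theorem~\ref{T5}. Given a solution, let $\phi=\phi^n$ solve \eqref{pen} with $\bb=P_n\bu$. We argue near $+1$, the other endpoint being symmetric.

There is $r_0\in(0,1)$ such that $\gamma_n\ge2\|f\|_\infty+2$ on $[r_0,\infty)$ for all large $n$. Since $g=0$ where $\phi\ge1$, estimate \eqref{mo2} with $y=\phi-1$ and $Y=0$ gives $\phi\le1$. Likewise $\phi\ge-1$. Moreover $|g|\le C(1-\phi)$.

For $\eps\in(0,1)$ put
\[
w=\frac1{1+\eps-\phi},\qquad Y=\max\Big\{1,\frac T{1-r_0}\Big\},\qquad y=tw-Y .
\]
By It\^o's formula, $y$ is a regular process that satisfies the equation of Lemma~\ref{Lmo} with
\[
\mathsf a=w-tw^2(\gamma_n+f)(\phi)-2tw^3|\nabla\phi|^2+tw^3|g|^2,\qquad\mathsf s=tw^2g .
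\]
On $\{y>0\}$ we have $\phi>r_0$ and $tw>1$. So the first two terms of $\mathsf a$ have a nonpositive sum there. As $w|g|\le C$, we get $\mathsf a\le C(y+Y)$ and $|\mathsf s|\le C(y+Y)$ on that set.

Hence \eqref{mo2} gives $\E\|tw\|^p_{L^\infty(Q)}\le C_p$, uniformly in $n$ and $\eps$. By Lemma~\ref{Lcmp} and Fatou's lemma, we may let $n\to\infty$ and then $\eps\to0$. Using also the symmetric estimate, we find that
\[
\Lambda=\Big\|\frac t{1-|\varphi|}\Big\|_{L^\infty(Q)}
\]
has the stated moments. The separation bound holds for every $t$ because $\varphi\in C([0,T];H)$.

\subsection{Identification of the measure}
It remains to bound $\gamma_n(\phi)$ in $L^2(Q)$ without information on $F''$. We use an averaged version of the potential.

Choose $b\in(1,2)$, depending on $n$, such that $\Phi_n(b)\le m:=1+\max\Phi$. Put $\Phi_n^+(r)=\Phi_n(r^+)$, and define $\Theta\in C^2([-1,1])$ by $\Theta(-1)=0$ and
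\[
\Theta'(r)=\int_0^1\gamma_n^+\Big(r+s\,\frac{b-r}2\Big)\d s=\frac2{b-r}\Big[\Phi_n^+\Big(\frac{b+r}2\Big)-\Phi_n^+(r)\Big].
\]
Convexity gives $(b-r)\gamma_n^+(r)\le m$ for $r<b$. It follows that
\[
0\le\Theta\le2m,\qquad\gamma_n^+\le\Theta'\le\frac{2m}{b-r},\qquad0\le\Theta''\le\frac{4m}{(b-r)^2}.
\]
Thus $\Theta'(\phi)|g|$ and $\Theta''(\phi)|g|^2$ are bounded uniformly in $n$. Treating $r\ge r_0$ and $r<r_0$ separately, we also find
\[
\Theta'\,(\gamma_n+f)\ge\tfrac12(\gamma_n^+)^2-C(1+|\gamma_n|).
\]
Apply It\^o's formula to $\int_\OO\Theta(\phi)$ and to its counterpart at $-1$. Adding the two results and absorbing the linear term, we obtain
\[
\|\gamma_n(\phi^n)\|^2_{L^2(Q)}\le C+M_T,\qquad\langle M\rangle_T\le C .
\]
So all moments of $\|\gamma_n(\phi^n)\|_{L^2(Q)}$ are bounded uniformly in $n$.

Along a subsequence, $\phi^n\to\varphi$ a.e.\ in $\Omega\times Q$. We have shown that $|\varphi|<1$ a.e., and $\gamma_n\to\Phi'$ locally uniformly in $(-1,1)$. Therefore $\gamma_n(\phi^n)\to\Phi'(\varphi)$ a.e.\ and in $L^1(\Omega\times Q)$. Fatou's lemma gives the moment bounds for $F'(\varphi)$. Passing to the limit in \eqref{pen} and comparing with \eqref{w2}, we find $\eta=\Phi'(\varphi)\,\d x\,\d t$. This proves Theorem~\ref{T5}. \qed

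\end{document}
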